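\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\begin{document}
\begin{center}
{\large Grammars and the subextensive free energy of REM-like systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A locally symmetric Gaussian energy landscape is attached to every preorder (``grammar'') on $N$ sites. The Random Energy Model and the branching random walk are special cases. First we determine, for every grammar and up to absolute constants, how far the ground state and the frozen free energy fall below their leading REM value. Then we relate this gap to the number of levels in the isotonic regression of white noise. Finally we evaluate it for forests and bound it for lattices. Every order of growth between $\ln N$ and $N$ occurs.
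\end{abstract}

Saakian [1, concept 6] proposed to sort complex systems by the subextensive term of their free energy; see also [2]. Local symmetry with a logarithmic term should signal the Random Energy Model (REM), while a nontrivial grammar should produce other sublinear laws. The proposal came with neither a definition of grammar nor a proof. We fix one definition and prove a two-sided formula that holds for all grammars.

\medskip\noindent{\bf 1. Grammar.}

A \emph{grammar} is a set $P$ of $N$ sites with a reflexive and transitive relation $\preceq$. Put $\dn i=\{j:j\preceq i\}$ and $\up i=\{j:j\succeq i\}$. A word is an element $\sigma\in\{1,\dots,q\}^P$, where $q\ge2$. Each site scores the part of the word on which it depends:
\[
H(\sigma)=\sum_{i\in P}g_i(\sigma|_{\dn i}).
\]
The variables $g_i(s)$, for $i\in P$ and $s\in\{1,\dots,q\}^{\dn i}$, are independent standard Gaussians. The law of $H$ is unchanged if the letters are permuted separately at each site. This is the local symmetry. Define
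\[
b=\sqrt{2\ln q}>1,\qquad M=\max_\sigma H(\sigma),\qquad
Z(\beta)=\sum_\sigma e^{\beta H(\sigma)}.
\]
The leading REM value of $M$ is $bN$. We study the \emph{deficit}
\[
D=bN-\E M .
\]

An \emph{ideal} is a set $A\subseteq P$ containing $\dn i$ for each $i\in A$. The sets $\emptyset$ and $P$ are ideals, and the letter $A$ always denotes an ideal. For two words,
\[
A(\sigma,\tau)=\{i:\sigma=\tau\text{ on }\dn i\}
\]
is an ideal. The words share their couplings on it and have independent couplings off it. So $\E H(\sigma)H(\tau)=|A(\sigma,\tau)|$.

The following cases were solved earlier, for fixed $q$.\\
1. If all sites are equivalent, $H$ is the REM [3], and $bD\sim\frac12\ln N$.\\
2. A total order gives the branching random walk, and $bD\sim\frac32\ln N$ [4,5].\\
3. A chain of $N^\alpha$ equal equivalence classes gives the coefficient $\frac12+\alpha$ [6].\\
4. A fixed number of macroscopic classes gives a marginal case of the nonhierarchical generalized REM of Bolthausen and Kistler [7]. For irreducible models they obtain the coefficient $\frac12$. They also show that the critical subsets, which here are the ideals, contribute a Gaussian orthant probability to the intensity of the extremes. This is the closest ancestor of our formula.

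A correction of order $N^{1/3}$ is also known in the totally ordered setting, where it is produced by a varying variance [8]. All these results concern either a chain or a bounded number of classes. We need neither restriction.

\medskip\noindent{\bf 2. The subextensive term.}

Let $G$ be a standard Gaussian vector in $\R^P$, with law $\gamma$ and density $\varphi$. For $y\in\R^P$ write $y(B)=\sum_{i\in B}y_i$, and put
\[
h(y)=\max_A\,[\,y(A)-y(P\setminus A)\,]=2\max_Ay(A)-y(P),
\]
\[
\Lambda_t=-\ln\E e^{-t\,h(G)} .
\]
The function $h$ is sublinear, and $|y(P)|\le h(y)\le\sum_i|y_i|$. The quantity $\Lambda_t$ increases with $t$. It involves only $N$ Gaussian variables and no words. Below, $c$ and $C$ are positive absolute constants.

\medskip\noindent{\bf Theorem 1.} \emph{For every grammar and every $q\ge2$,}
\[
c\,\Lambda_b\le bD\le C\,\Lambda_b .
\]
\emph{Moreover $\mathrm{Var}(bM)\le2bD$, and for every $\beta>b$,}
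\[
(1-b/\beta)\,D\le bN-\beta^{-1}\E\ln Z(\beta)\le D .
\]

Let $\Pi$ be the Euclidean projection onto the cone
\[
\mathcal C=\{u\in\R^P:u_i\ge u_j\text{ whenever }i\preceq j\}.
\]
Thus $\hat u=\Pi G$ is the isotonic regression of white noise. The number $\delta=\E|\hat u|^2$ is the statistical dimension of $\mathcal C$. It is also the mean number of blocks, or levels, of $\hat u$ [9].

\medskip\noindent{\bf Theorem 2.} \emph{For every grammar and every $t\ge1$,}
\[
\max\Big\{\frac\delta4,\ \ln(t\sqrt N)\Big\}\le\Lambda_t\le
\delta\Big(1+\ln t+\frac12\ln\frac N\delta\Big).
\]

So $bD\to\infty$ as $N\to\infty$, and the variance bound gives $(bN-M)/D\to1$ in probability. The theorems therefore describe typical samples as well as the mean.

We use three published facts. Let $K(Y)$ be the relative entropy of the law of a random vector $Y$ with respect to $\gamma$.\\
(a) \emph{Gibbs' variational principle.} For Lipschitz $f\ge0$,
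\[
-\ln\E e^{-f(G)}=\min_Y\,[\,\E f(Y)+K(Y)\,].
\]
(b) \emph{Talagrand's inequality} [10]. One can couple $Y$ with $G$ so that $\E|Y-G|^2\le2K(Y)$. In particular $|\E Y|^2\le2K(Y)$. Hence for every fixed vector $a$,
\begin{equation}\label{shift}
K(Y-a)=K(Y)-\langle\E Y,a\rangle+|a|^2/2\le2K(Y)+|a|^2 .
\end{equation}
(c) \emph{Chen's convexity theorem} [11]. Let $X$ be a convex function of a Gaussian vector, with all exponential moments finite. Then $\psi(\lambda)=\lambda^{-1}\ln\E e^{\lambda X}$, with $\psi(0)=\E X$, is convex.

\medskip\noindent{\bf 3. Number of levels.}

Here we prove Theorem 2. The vector $y-\Pi y$ is orthogonal to $\Pi y$ and has a nonpositive scalar product with every element of $\mathcal C$. The cone contains the constants and the indicators of ideals. Therefore
\begin{equation}\label{proj}
y(A)\le(\Pi y)(A),\qquad y(P)=(\Pi y)(P),\qquad h(y-\Pi y)=0 .
\end{equation}
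Near almost every $y$, the map $\Pi$ is the orthogonal projection onto the span of a face of $\mathcal C$. That is, it averages $y$ over the blocks of a partition of $P$. Let $\nu(y)$ be the number of blocks. Gaussian integration by parts gives $\delta=\E\langle G,\hat u\rangle=\E\nu(G)$, so $1\le\delta\le N$.

\emph{Lower bounds.} Since $h(G)\ge|G(P)|$, we have
\[
\E e^{-th(G)}\le\frac{2}{t\sqrt{2\pi N}}<\frac1{t\sqrt N}.
\]

Next let $v\in\mathcal C$ be $\hat u$ with its coordinates clipped to $[-2,2]$. As a function of $G$, the divergence of $v$ is the number of blocks whose value lies in $(-2,2)$. At most $|\hat u|^2/4$ blocks have a value outside this interval. Hence $\E\langle G,v\rangle\ge3\delta/4$.

The sets $A_s=\{i:v_i>s\}$ are ideals, and
\[
v=\frac12\int_{-2}^2(1_{A_s}-1_{P\setminus A_s})\,ds .
\]
So $\langle y,v\rangle\le2h(y)$ for every $y$. Take the minimizer $Y$ in (a) for $f=h$, coupled with $G$ as in (b). Since $\E|v|^2\le\delta$,
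\[
\tfrac34\delta\le2\E h(Y)+\sqrt{2K(Y)\delta}\le2\E h(Y)+2K(Y)+\tfrac14\delta=2\Lambda_1+\tfrac14\delta .
\]
Thus $\delta\le4\Lambda_1\le4\Lambda_t$.

\emph{Upper bound.} For $0<\varepsilon\le1$ put $Ty=(y-\Pi y)+\varepsilon\Pi y$. This is a piecewise linear bijection, whose inverse is obtained by replacing $\varepsilon$ with $1/\varepsilon$. Its Jacobian is $\varepsilon^{\nu(y)}$, and $|Ty|\le|y|$. Therefore
\[
K(TG)=\E\Big[\frac{|TG|^2-|G|^2}2+\nu(G)\ln\frac1\varepsilon\Big]\le\delta\ln\frac1\varepsilon .
\]
By (\ref{proj}), $\E h(TG)\le\varepsilon\,\E\sum_i|\hat u_i|\le\varepsilon\sqrt{N\delta}$. Apply (a) with $Y=TG$ and $\varepsilon=t^{-1}\sqrt{\delta/N}$. \hfill$\square$

\medskip\noindent{\bf 4. Coding of ideals.}

A grammar can have exponentially many ideals, and both halves of Theorem 1 require a sum over all of them. We show that one vector,
\[
\theta=\E\hat u,
\]
controls this sum. By (\ref{proj}) and Jensen's inequality,
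\[
\theta(A)\ge0,\qquad\theta(P)=0,\qquad|\theta|^2\le\delta .
\]

For $U\subseteq P$ let $e(U)$ be the number of pairs $(i,j)\in U^2$ with $i\preceq j$, including those with $i=j$. Let $w(U)=\E\max_BG(B)$, where $B$ runs over the ideals of the grammar induced on $U$. The first lemma extends the antichain lower bound used in [13].

\medskip\noindent{\bf Lemma 1.} \emph{If $e(U)\le L|U|$, then $w(U)\ge c|U|/\sqrt L$.}

\emph{Proof.} We may assume $U\ne\emptyset$. Choose a nonempty $V\subseteq U$ maximizing $\Phi(V)=|V|^{3/2}e(V)^{-1/2}$, and put $\rho=e(V)/|V|\ge1$. Then
\[
|V|/\sqrt\rho=\Phi(V)\ge\Phi(U)\ge|U|/\sqrt L .
\]
Delete from $V$ the sites that have more than $4\rho$ sites of $V$ above them, or more than $4\rho$ below them. By Markov's inequality the remaining set $V'$ has $|V'|\ge|V|/2$. Since $\Phi(V')\le\Phi(V)$, we get $e(V')\ge e(V)/8$.

Mark each site of $V'$ with probability $p=1/(8\rho)$, independently of the other sites and of $G$. For a marked $i$, let $B_i$ consist of those $j\in V'$ for which $i$ is the only marked site in $\up j$. The sets $B_i$ are disjoint and have at most $4\rho$ elements each. With $d_j=|\up j\cap V'|\le4\rho$,
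\[
\E\sum_i|B_i|=\sum_{j\in V'}d_j\,p\,(1-p)^{d_j-1}\ge\frac{p\,e(V')}2\ge\frac{|V|}{128}.
\]
Let $B$ be the union of the sets $\dn i\cap U$ over the marked $i$ with $G(B_i)>0$. This is an ideal of $U$. It contains $B_i$ if $G(B_i)>0$ and misses $B_i$ otherwise. Given the marks, it is independent of the coordinates of $G$ outside $\bigcup_iB_i$. Hence
\[
w(U)\ge\E G(B)=\E\sum_i\sqrt{\frac{|B_i|}{2\pi}}
\ge\frac{\E\sum_i|B_i|}{\sqrt{8\pi\rho}}\ge\frac{c|V|}{\sqrt\rho}.\qquad\square
\]

Define the depth of a site relative to an ideal, and the length of the ideal, by
\[
n_i(A)=\begin{cases}|\up i\cap A|,&i\in A,\\|\dn i\setminus A|,&i\notin A,\end{cases}
\qquad\quad\ell(A)=\sum_{i\in P}\frac1{n_i(A)} .
\]

\noindent{\bf Lemma 2.} \emph{There is an absolute constant $\kappa$ such that $\ell(A)\le\kappa(\theta(A)+\delta)$ for every ideal, and}
\begin{equation}\label{kraft}
\sum_Ae^{-\kappa\theta(A)}\le e^{\kappa\delta}.
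\end{equation}

\emph{Proof.} Fix $A$ and $L\ge1$, and put
\[
U_L=\{i:n_i(A)\le L\},\qquad U^-=U_L\cap A,\qquad U^+=U_L\setminus A .
\]
A site of $U^-$ has at most $L$ sites of $U^-$ above it. A site of $U^+$ has at most $L$ sites of $U^+$ below it. So Lemma 1 applies to both sets.

The depth decreases as one moves up inside $A$, and as one moves down inside $P\setminus A$. Therefore $(A\setminus U^-)\cup B$ is an ideal of $P$ for every ideal $B$ of $U^-$. Likewise $A\cup B$ is an ideal of $P$ for every ideal $B$ of $U^+$.

Take the larger of $U^-$ and $U^+$, and choose $B$ in it to maximize $G(B)$. We obtain a random ideal $A'$ that differs from $A$ only within $U_L$ and has $\E G(A')\ge c|U_L|/\sqrt L$. By (\ref{proj}),
\[
G(A')\le\hat u(A')\le\hat u(A)+\sum_{i\in U_L}|\hat u_i|.
\]
Taking expectations,
\[
\frac{c|U_L|}{\sqrt L}\le\theta(A)+\sum_{i\in U_L}\E|\hat u_i| .
\]
Multiply by $L^{-1/2}$ and sum over $L=1,2,4,\dots$. For an integer $n\ge1$, the sums over these $L\ge n$ satisfy $\sum L^{-1}\ge1/n$ and $\sum L^{-1/2}\le4/\sqrt n$. With the Cauchy--Schwarz inequality this gives
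\[
c\,\ell(A)\le4\theta(A)+4\sum_i\frac{\E|\hat u_i|}{\sqrt{n_i(A)}}\le4\theta(A)+4\sqrt{\ell(A)\,\delta}.
\]
The first assertion follows.

For the second we reveal the sites in a random order, a device familiar from [15]. For a fixed order, encode $A$ by recording for each site in turn whether it belongs to $A$. Skip a site $i$ when the answer is already implied, that is, when an earlier $j\succeq i$ lies in $A$ or an earlier $j\preceq i$ lies outside $A$. This is a prefix-free binary code, so Kraft's inequality gives $\sum_A2^{-\mathrm{length}(A)}\le1$.

Site $i$ is recorded exactly when it comes first in the set that defines $n_i(A)$. For a uniformly random order the mean length is therefore $\ell(A)$. By Jensen's inequality $\sum_A2^{-\ell(A)}\le1$. Together with the first assertion this gives (\ref{kraft}). \hfill$\square$

\medskip\noindent{\bf 5. Lower bound for the deficit.}

For a word $\sigma$ define its profile $Y^\sigma\in\R^P$ by $Y^\sigma_i=g_i(\sigma|_{\dn i})-b$. Since $e^{b^2/2}=q$, the profile has density
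\begin{equation}\label{dens}
q^{-N}e^{-by(P)}\varphi(y),
\end{equation}
and $\E e^{bY^\sigma(B)}=q^{-|B|}$ for every $B\subseteq P$. From now on $a=\kappa\theta/b$. Thus $a(P)=0$ and $|a|^2\le\kappa^2\delta/b^2$.

Let $Y$ be the profile of the almost surely unique maximizer of $H$. Then $\E Y(P)=-D$. Summing (\ref{dens}) over all words shows that $Y$ has density at most $e^{-by(P)}\varphi(y)$. Hence $K(Y)\le bD$, and in particular $D\ge0$. By (\ref{shift}),
\[
K(Y-a)\le2bD+\kappa^2\delta/b^2 .
\]

For an ideal $A$, the sum $Y^\sigma(A)$ depends only on $\sigma|_A$. There are $q^{|A|}$ such restrictions, so $\E e^{bY(A)}\le1$. Jensen's inequality and (\ref{kraft}) give
\[
b\,\E\max_A(Y-a)(A)\le\ln\sum_A\E e^{bY(A)-\kappa\theta(A)}\le\kappa\delta .
\]
Thus $b\,\E h(Y-a)\le2\kappa\delta+bD$. Inserting $Y-a$ in (a), we find for $1\le t\le b$ that
\begin{equation}\label{low}
\Lambda_t\le3bD+\Big(\frac{2\kappa t}b+\frac{\kappa^2}{b^2}\Big)\delta .
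\end{equation}

To remove the last term we enlarge the alphabet. Fix an integer $k$ with $2\kappa/\sqrt k+\kappa^2/k\le1/8$. Let $M'$, $D'$ and $b'=\sqrt k\,b$ refer to the same grammar with $q^k$ letters. Apply (\ref{low}) to that model with $t=1$, and use $\delta\le4\Lambda_1$. This gives $\delta/4\le3b'D'+\delta/8$, so $\delta\le24b'D'$.

A word over $q^k$ letters is a $k$-tuple $(\sigma^1,\dots,\sigma^k)$ of ordinary words. Let $H^1,\dots,H^k$ be independent copies of $H$. The field $k^{-1/2}\sum_jH^j(\sigma^j)$ has variance $N$ and covariance
\[
\frac1k\sum_j|A(\sigma^j,\tau^j)|\ge\Big|\bigcap_jA(\sigma^j,\tau^j)\Big| .
\]
The right side is the covariance of the model with $q^k$ letters. Slepian's inequality gives $\sqrt k\,\E M\le\E M'$, that is, $D'\le\sqrt k\,D$. Hence $\delta\le24k\,bD$ for every $q$. Now (\ref{low}) with $t=b$ yields $\Lambda_b\le C\,bD$.

\medskip\noindent{\bf 6. Upper bound for the deficit.}

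We use a truncated second moment, as in [4], with a barrier built from $\theta$. Let $Y_0$ be the minimizer in (a) for $f=bh$. Test (a) for the function $bh(\cdot+a)$ with the vector $Y_0-a$. By (\ref{shift}),
\[
-\ln\E e^{-bh(G+a)}\le b\,\E h(Y_0)+2K(Y_0)+|a|^2\le2\Lambda_b+\kappa^2\delta .
\]
Put
\[
r=2\Lambda_b+\kappa^2\delta+1,\qquad S=\{y:bh(y+a)\le r\}.
\]
Then $e^{1-r}\le\gamma(S)+e^{-r}$, so $\gamma(S)\ge e^{-r}$. For every vector $z$ we have $|z(P)|\le h(z)$ and $\max_Az(A)\le h(z)$. So each $y\in S$ satisfies
\begin{equation}\label{bar}
b|y(P)|\le r,\qquad by(A)\le r-\kappa\theta(A)\quad\text{for all }A .
\end{equation}

Consider
\[
W=\sum_\sigma1_S(Y^\sigma)\,e^{bY^\sigma(P)} .
\]
By (\ref{dens}), $\E W=\gamma(S)$. Suppose $A(\sigma,\tau)=A$. Then $Y^\tau(A)=Y^\sigma(A)$, and $Y^\tau(P\setminus A)$ is independent of $Y^\sigma$. On the event $Y^\sigma\in S$, (\ref{bar}) therefore gives
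\[
\E\big[e^{bY^\tau(P)}\,\big|\,Y^\sigma\big]\le e^{r-\kappa\theta(A)}\,q^{-(N-|A|)} .
\]
Such a word $\tau$ agrees with $\sigma$ on $A$, so there are at most $q^{N-|A|}$ of them. By (\ref{kraft}),
\[
\E W^2\le\E W\cdot e^r\sum_Ae^{-\kappa\theta(A)}\le e^{r+\kappa\delta}\,\E W .
\]
Let $X=b(M-bN)$. If $W>0$, then $X\ge-r$ by (\ref{bar}). Hence
\[
\mathbb P(X\ge-r)\ge\frac{(\E W)^2}{\E W^2}\ge e^{-2r-\kappa\delta}.
\]

This probability is small, but (c) turns it into a bound on the mean. The variable $X$ is a maximum of finitely many affine functions of the couplings, so (c) applies. We have
\[
\psi(0)=-bD,\qquad\psi(\tfrac12)\ge-5r-2\kappa\delta,\qquad
\psi(1)\le\ln\sum_\sigma\E e^{bY^\sigma(P)}=0 .
\]
Convexity gives
\[
bD\le\psi(1)-2\psi(\tfrac12)\le10r+4\kappa\delta\le C\Lambda_b,
\]
where the last step uses $1\le\delta\le4\Lambda_b$. Convexity also gives
\[
\tfrac12\mathrm{Var}\,X=\psi'(0)\le\psi(1)-\psi(0)\le bD .
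\]
This way of bounding a variance appears in [12].

\medskip\noindent{\bf 7. The REM phase diagram.}

The function $F(T)=T\,\E\ln Z(1/T)$ is convex, with $F(0)=\E M$ and $F(T)\ge\E M$. Also $F(1/b)\le b^{-1}\ln\E Z(b)=bN$. So for $\beta>b$,
\[
bN-D\le F(1/\beta)\le\frac b\beta\,bN+\Big(1-\frac b\beta\Big)(bN-D).
\]
This completes the proof of Theorem 1. \hfill$\square$

\medskip\noindent{\bf Corollary 1.} \emph{Fix $q$ and take a sequence of grammars with $N\to\infty$. Then $N^{-1}\E\ln Z(\beta)$ converges for all $\beta$ to the REM value, which is $\ln q+\beta^2/2$ for $0\le\beta\le b$ and $b\beta$ for $\beta\ge b$, if and only if $\delta=o(N)$.}

\emph{Proof.} By Theorems 1 and 2, $D=o(N)$ if and only if $\delta=o(N)$. For $\beta>b$, Theorem 1 shows that this is equivalent to the stated convergence. For $\beta\le b$ put $\Delta(\beta)=N(\ln q+\beta^2/2)-\E\ln Z(\beta)$. Gaussian integration by parts gives
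\[
\Delta'(\beta)=\beta\,\E\langle|A(\sigma,\tau)|\rangle_\beta\ge0,
\]
where $\sigma$ and $\tau$ are independent Gibbs samples. Hence $0=\Delta(0)\le\Delta(\beta)\le\Delta(b)\le bD$. \hfill$\square$

\medskip\noindent{\bf 8. Universality classes.}

In this section $q$ is fixed, and the constants in $\asymp$ and $\lesssim$ may depend on it.

\emph{Reversal.} Reversing $\preceq$ replaces $h(y)$ by $h(-y)$ and leaves $\Lambda_b$ unchanged. So it changes $D$ by at most an absolute factor, although the two landscapes have different correlations.

\emph{Chains.} For a total order on $m$ sites,
\begin{equation}\label{chain}
\Lambda_b\le\tfrac32\ln m+\ln b+2 .
\end{equation}
To see this, subtract from each coordinate of $G$ the average $G(P)/m$. The resulting vector is exchangeable and independent of $G(P)$. One of its $m$ cyclic shifts has all initial sums nonpositive. So with probability at least $1/m$ the function $h$ vanishes on this vector, and then $h(G)\le|G(P)|$. Finally $\E e^{-b|G(P)|}\ge e^{-2}/(b\sqrt m)$, which proves (\ref{chain}).

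The ideals of a total preorder are among those of a total order. Hence $D\asymp\ln N$ for every chain of equivalence classes with $N\ge2$, whatever their number and sizes.

\emph{Forests.} Suppose that the sites form a rooted forest and that $\dn i$ consists of $i$ and its ancestors, as in a dependency tree. Then $n_i=|\up i|$ is the size of the subtree at $i$.

\medskip\noindent{\bf Corollary 2.} \emph{For every forest,}
\[
D\asymp R:=\sum_{i\in P}\frac1{n_i}.
\]

\emph{Proof.} Lemma 2 with $A=P$ gives $R=\ell(P)\le\kappa\delta\le4\kappa\Lambda_b$.

For the converse, join each non-leaf $i$ to a child $i^*$ with the largest subtree, as in [16]. This splits $P$ into paths, one for each leaf. There are at most $R$ leaves. If $i$ has $c_i$ children, then $n_i\le1+c_in_{i^*}$, so
\[
\ln(n_i/n_{i^*})\le c_i-1+1/n_{i^*}.
\]
The number of sites in a path is at most the value of $n_i$ at its site nearest the root. The sum of $c_i-1$ over all non-leaves is at most the number of leaves. Telescoping along the paths, whose sizes we call $m_j$, therefore gives $\sum_j\ln m_j\le2R$.

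An ideal meets each path in an ideal of that path. So $h$ is at most the sum of the corresponding functions for the paths, and these are independent. By (\ref{chain}), $\Lambda_b\le(5+\ln b)R$. Theorem 1 finishes the proof. \hfill$\square$

For $k$ disjoint chains of nearly equal length this gives $D\asymp k\ln(eN/k)$. As $k$ runs from $1$ to $N$, {\bf every order of growth between $\ln N$ and $N$ is realized by some grammar.} By Theorems 1 and 2, no grammar has a deficit of smaller order than $\ln N$ or of larger order than $N$.

\emph{Lattices.} Let $P=\{1,\dots,n\}^d$ with the coordinatewise order, so that $N=n^d$, and let $n\ge2$. This is a branching random walk with $d$ time parameters. By [13, Table 1] and [14], with constants depending on $d$,
\[
\ln^2N\lesssim\delta\lesssim\ln^8N\quad(d=2),\qquad
N^{1-2/d}\lesssim\delta\lesssim N^{1-2/d}\ln^8N\quad(d\ge3).
\]
Theorems 1 and 2 turn these into
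\[
\ln^2N\lesssim D\lesssim\ln^9N\quad(d=2),\qquad
N^{1-2/d}\lesssim D\lesssim N^{1-2/d}\ln^9N\quad(d\ge3).
\]
By Corollary 1, all these models have the REM free energy. Yet the logarithmic law of the branching random walk fails already for $d=2$, and it is replaced by a power law for $d\ge3$, although every coupling has the same variance.

\medskip
Thus, for grammars in our sense, the sublinear classes anticipated in [1] exist, and $\Lambda_b$ tells to which class a given system belongs. The formula holds up to constants. It does not recover the sharp coefficients and limit laws known in the special cases of Section 1, and we make no claim about the limiting Gibbs measure. The logarithmic factor between the two sides of Theorem 2 is needed for the REM, where $\delta=1$. It is not needed for forests, where $D\asymp\delta$ by the proof of Corollary 2. We do not know whether $D\asymp\delta$ holds for every partial order.

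\end{document}
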